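# Exact limit law for the butterfly spectral map in spin-textured non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The butterfly spectral map of the non-Hermitian Aubry-André-Harper ring with Rashba coupling and a textured Zeeman field has so far been seen only numerically. We derive it from the Hamiltonian. On a region of energies defined by a gap between two Lyapunov exponents, we obtain the exact thermodynamic limit of the joint distribution of energy, inverse participation ratio and spin alignment. The law holds without any small parameter, for all but countably many values of the non-Hermiticity Γ. At large Γ it covers all states except a fraction smaller than any power of $e^{-\Gamma}$. In that regime we find the edges of the wings, their spin content and the limiting caterpillar in closed form.

***Introduction.-*** A large enough imaginary phase in the Aubry-André-Harper (AAH) potential localizes the eigenstates and moves their energies onto a loop in the complex plane [2]. Exact results of this type go back to Sarnak [3]. For spinless chains, Avila's global theory [4] now gives the Lyapunov exponent, the shape of the spectrum and the density of states [5,6]. It also relates the transition points to the Lyapunov exponents of the Aubry dual chain [7].

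Spin makes the problem matrix valued. Rashba coupling [8], non-Abelian gauge fields [9,10] and spin-dependent hopping [11] produce new transitions and split spectral loops, which have been studied largely by numerical diagonalization. Padhi, Roy, Chowdhury and Mishra [1] combined Rashba coupling with a Zeeman field that rotates along a ring. They found that the inverse participation ratio (IPR), plotted against the real part of the energy, forms a butterfly with unequal spin alignment on its wings. At large Γ the butterfly turns into a band that they call a caterpillar.

Here we prove a limit law for this map on the ring of Ref. [1], including its texture. We build localized states from a cohomological equation, as in Refs. [3,12], and treat the texture with the calculus of locally Toeplitz matrices [13]. Our result goes beyond earlier work in two ways: i) in contrast to Refs. [1,11], it gives the limiting map and its outline exactly; ii) in contrast to Refs. [5–7], it determines the eigenvector statistics of a finite non-normal ring with two coupled spin channels. The second point requires a proof that distant states with almost equal energies, which could hybridize, are rare.

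***Model.-*** The ring has $N=F_J$ sites, where $F_J$ is a Fibonacci number. The Hamiltonian of Ref. [1] acts on spinors as

$$(H\psi)_n=T\psi_{n-1}+T^\dagger\psi_{n+1}+\left[h\,\mathbf n(\vartheta_n)\cdot\boldsymbol\sigma+\lambda\cos(x_n+i\Gamma)\right]\psi_n. \tag{1}$$

The hopping is $T=-(t+i\,\mathbf a\cdot\boldsymbol\sigma)$, with Rashba vector $\mathbf a=(0,\alpha_z,\alpha_y)$. The texture is $\mathbf n(\vartheta)=(\sin\vartheta,0,\cos\vartheta)$, with $\vartheta_n=2\pi n/N$. The phases are $x_n=\theta+\omega_Nn$, with $\omega_N=2\pi F_{J-1}/F_J\to\omega=\pi(\sqrt5-1)$.

We assume $\lambda,h,\Gamma>0$ and $\alpha_y\alpha_z\neq0$, and write

$$\tau^2=t^2+|\mathbf a|^2,\quad g=\tfrac\lambda2e^\Gamma,\quad d=2\sin\tfrac\omega2,\quad q(\vartheta)=|\mathbf a\times\mathbf n|^2=\alpha_z^2+\alpha_y^2\sin^2\vartheta .$$

For a normalized right eigenvector, the observables are

$$\mathrm{IPR}=\sum_n\left(|\psi_{n\uparrow}|^4+|\psi_{n\downarrow}|^4\right),\qquad \Pi=\sum_n\psi_n^\dagger\,\frac{1+\mathbf n(\vartheta_n)\cdot\boldsymbol\sigma}{2}\,\psi_n. \tag{2}$$

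Thus Π is the spin alignment of Ref. [1], summed over sites. Eigenvalues are counted with algebraic multiplicity, and any eigenvector may be chosen for a repeated eigenvalue.

Freezing the texture at an angle ϑ gives the Bloch matrix and the Hermitian dual chain

$$\mathcal K(k,\vartheta)=-2t\cos k-2\sin k\;\mathbf a\cdot\boldsymbol\sigma+h\,\mathbf n(\vartheta)\cdot\boldsymbol\sigma, \tag{3}$$

$$(\hat Hu)_m=\tfrac\lambda2(u_{m+1}+u_{m-1})+\mathcal K(k+m\omega,\vartheta)u_m. \tag{4}$$

Let $E_*=\max_\vartheta\|\hat H\|$. Let $\gamma_1(E,\vartheta)\ge\gamma_2(E,\vartheta)$ be the two largest Lyapunov exponents of the $4\times4$ transfer matrix of Eq. (4).

Consider the energies $E\notin[-E_*,E_*]$ at which $\gamma_1>\gamma_2$ for every ϑ. We define the *wing region* $\mathcal W$ as the union of the connected components of this set that contain large positive or large negative real energies. It does not depend on Γ.

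***Results.-*** We first state the limit law.

**Theorem 1.** (a) For $E\in\mathcal W$, any ϑ and $j=1,2$, there are a number $\Lambda_j$ with $|\Lambda_j|=e^{\gamma_j}$ and a nowhere vanishing analytic spinor $b_j(k)=\sum_m\psi_me^{-imk}$ such that $u_m=\Lambda_j^mb_j(k+m\omega)$ solves $\hat Hu=Eu$ for all $k$. The exponentially decaying profile $(\psi_m)$ is unique up to translation and normalization. Denote its IPR by $I_j(E,\vartheta)$ and its alignment with $\mathbf n(\vartheta)$ by $\Pi_j(E,\vartheta)$.

(b) For all Γ outside a countable set, for every θ, and for every continuous $\varphi$ with compact support in $\mathcal W\times[0,1]^2$,

$$\lim_{N\to\infty}\frac1{2N}\sum_{l=1}^{2N}\varphi(E_l,\mathrm{IPR}_l,\Pi_l)=\frac1{8\pi^2}\sum_{j=1}^2\int_0^{2\pi}\!d\vartheta\int_{\gamma_j(E,\vartheta)=\Gamma}\varphi(E,I_j,\Pi_j)\,|\nabla_E\gamma_j|\,|dE|. \tag{5}$$

The functions $\gamma_j$, $I_j$ and $\Pi_j$ do not involve Γ. The maps at different Γ are therefore slices of the same functions along different level sets. For large Γ the slices can be computed.

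**Theorem 2.** Fix an integer $K\ge1$, and let Γ be large and outside the countable set. Apart from a fraction $O(g^{-K})$, the states in the limit are labelled by independent uniform angles $x,\vartheta$ and an unbiased sign $s=\pm1$. They satisfy

$$E=\lambda\cos(x+i\Gamma)+sh+\frac{\tau^2e^{ix}}{g}+O(g^{-2}), \tag{6}$$

$$\mathrm{IPR}=\frac{1+S_z^2}{2}\left[1-\frac{4\tau^2}{d^2g^2}+\frac{8sh\,q\cos x}{d^2g^3}\right]+O(g^{-4}), \tag{7}$$

$$\Pi=\frac{1+s}2-\frac{2sq}{d^2g^2}+O(g^{-3}), \tag{8}$$

where the unit vector $\mathbf S=s\,\mathbf n(\vartheta)+O(g^{-2})$ is the spin on the central site.

Put $\xi=\operatorname{Re}E$ and $I_0=1-4\tau^2/(d^2g^2)$. For a constant $C$ and $C\le|\xi|\le g-C$, the upper and lower edges of the map are, up to $O(g^{-4})$,

$$I_{\rm top}=I_0+\frac{8h\alpha_z^2}{d^2g^4}\,|\xi|,\qquad I_{\rm bottom}=\frac{I_0}2-\frac{4h(\alpha_y^2+\alpha_z^2)}{d^2g^4}\,|\xi|. \tag{9}$$

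The upper edge consists of states with $s=\operatorname{sgn}\xi$, and the lower edge of states with $s=-\operatorname{sgn}\xi$.

Equation (9) is the butterfly: a narrow waist that opens towards both band edges. The slopes are proportional to the field times the squared Rashba coupling, and the texture fills the area between the edges. On the right the upper wing is aligned with the field and the lower wing is anti-aligned. On the left the pattern is reversed.

For even $N$ this mirror symmetry is exact at every Γ. Indeed, $F_{J-1}$ is then odd, so $\psi_n\mapsto(-1)^n\psi_{n+N/2}$ anticommutes with $H$ and sends $(E,\mathrm{IPR},\Pi)$ to $(-E,\mathrm{IPR},1-\Pi)$.

The opening of the wings decays as $e^{-3\Gamma}$. What remains is the caterpillar,

$$(\xi/g,\ \mathrm{IPR})\to\left(\cos x,\ \tfrac12(1+\cos^2\vartheta)\right).$$

The sorted IPR values then follow $\frac34-\frac14\cos\pi u$, where $u\in[0,1]$ is the normalized state index. This is the sinusoid observed in Ref. [1]. The spread does not signal weak localization, since each state occupies one site up to a weight $O(g^{-2})$. It arises because Eq. (2) resolves the spin along a fixed axis.

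Theorem 1 also reaches the value $\Gamma=1.6$ at which Ref. [1] displays the butterfly.

**Proposition 3.** The region $\mathcal W$ contains every real $E$ with $|E|>E_*$. For $t=\lambda=h=\alpha_y=\alpha_z=1$, the measure on the right of Eq. (5) has positive mass for every $\Gamma\ge1.6$.

We now prove these statements, beginning with Theorem 1. Since ω is Diophantine, the cohomological equation $w(k+\omega)-w(k)=F(k)-\langle F\rangle$ has an analytic solution for analytic $F$. On a narrower strip this solution is bounded by a constant times $\sup|F|$.

*Step 1: reduction to a $2\times2$ cocycle.* A $k$-independent spin rotation brings Eq. (3) to the real form

$$-2t\cos k+(h_\parallel-2|\mathbf a|\sin k)\sigma_z+h_\perp\sigma_x,\qquad h_\parallel=\frac{h\alpha_y\cos\vartheta}{|\mathbf a|},\quad h_\perp=\frac{h\sqrt q}{|\mathbf a|}>0. \tag{10}$$

Hence $\gamma_j$ is even in ϑ and invariant under $E\to\bar E$. It is also invariant under $E\to-E$. To see this, apply $u_m\to(-1)^m\sigma_yu_{-m}$ and $k\to\pi-k$, which changes the sign of $\hat H$. Reversing the chain preserves the exponents because the transfer matrix is symplectic.

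For $E\notin[-E_*,E_*]$, let $\mathcal G=(E-\hat H|_{m\le0})^{-1}$ and $A(k)=\frac2\lambda\mathcal G_{00}^{-1}$. This matrix is analytic in $(k,\vartheta,E)$, and the Schur complement formula gives

$$\tfrac\lambda2\left[A(k)+A(k-\omega)^{-1}\right]=E-\mathcal K(k). \tag{11}$$

The block $\frac\lambda2\mathcal G_{0,-r}$ equals $A(k)^{-1}\cdots A(k-r\omega)^{-1}$, and $\frac\lambda2\mathcal G_{-r,0}$ is the same product in reverse order. By the Combes-Thomas estimate, both decay exponentially in $r$, uniformly in a thin strip around real $k$. Solutions that decay at $-\infty$ obey $u_{m+1}=A(k+m\omega)u_m$. So $\gamma_1\ge\gamma_2>0$ are the exponents of $A$.

We claim that $\gamma_1>\gamma_2$ implies a dominated splitting of $A$, meaning two continuous invariant lines, one of which grows uniformly faster. The argument adapts Avila's treatment of the almost Mathieu operator [4].

Let $\gamma_1(\mu)$ be the top exponent of the transfer matrix at $k+i\mu$. We use the following facts about analytic cocycles over an irrational rotation [14, Theorems 1.2, 1.3 and 1.5].

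- All exponents are continuous, and $\gamma_1(\mu)$ is convex and piecewise affine.
- Where $\gamma_1>\gamma_2$, domination holds exactly when $\gamma_1(\mu)$ is locally affine. Its slope is then an integer.

The one-sided slopes at $\mu=0$ are therefore integers. Put $\Gamma_0=\ln(2\tau/\lambda)$. Since $T/\tau$ is unitary, $\gamma_1(\mu)\le\Gamma_0+|\mu|+o(1)$ as $|\mu|\to\infty$. A right slope $\ge1$ or a left slope $\le-1$ would thus force $\gamma_1\le\Gamma_0$.

On the other hand, $e^{ik}$ times the transfer matrix is a polynomial in $e^{ik}$ with constant term $\operatorname{diag}(-2T/\lambda,0)$. Herman's subharmonicity bound [15], applied to its second exterior power, gives $\gamma_1+\gamma_2\ge2\Gamma_0$. Hence $\gamma_1>\Gamma_0$, and by convexity both slopes vanish.

The transfer matrix is therefore dominated, and the splitting restricts to $A$. Domination is an open condition, and the splitting depends analytically on parameters [14]. In particular, $\mathcal W$ is open.

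*Step 2: large energies.* Let $\epsilon=1/E$. By Eq. (11), $\frac{\lambda\epsilon}2A=1-\epsilon\mathcal K+O(\epsilon^2)$ is holomorphic near $\epsilon=0$ for $|\operatorname{Im}k|\le1$. Its Taylor coefficients are trigonometric polynomials in $k$. Solving the cohomological equation order by order gives $Q=1+\sum_{r=1}^{K+10}\epsilon^rQ_r(k)$, with $Q_1$ of degree one, such that

$$Q(k+\omega)^{-1}\tfrac{\lambda\epsilon}2A(k)Q(k)=\bar A(\epsilon)+O(\epsilon^{K+11}),\qquad \bar A=1-\epsilon h\,\mathbf n\cdot\boldsymbol\sigma+O(\epsilon^2).$$

The matrix $\bar A$ does not depend on $k$. It has holomorphic eigenvalues $c_s=1-sh\epsilon+O(\epsilon^2)$ and eigenvectors $\tilde\chi_s=\chi_s+O(\epsilon)$, where $\mathbf n\cdot\boldsymbol\sigma\,\chi_s=s\chi_s$. Put $f=\ln(c_-/c_+)=2h\epsilon+O(\epsilon^2)$.

In this eigenbasis the cocycle acts on a projective coordinate $|w|\le1$ by $w\mapsto e^{\pm f}w+O(\epsilon^{K+11})$. Suppose that $|\operatorname{Re}f|\ge|\epsilon|^{K+3}$. Contraction of the forward and backward maps then gives two invariant lines within $O(\epsilon^8)$ of the axes. The cohomological equation makes their multipliers constant, and we obtain

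$$z:=\tfrac\lambda2\Lambda_s=E\left[c_s+O(\epsilon^{K+11})\right],\qquad b_s(k)=\left[1+\epsilon Q_1(k)\right]\tilde\chi_s+O(\epsilon^2). \tag{12}$$

At large energies we label the two branches by $s$ instead of $j$.

In the sectors $|\operatorname{Re}\epsilon|\ge|\epsilon|/2$, it follows that $\gamma_1-\gamma_2=|\operatorname{Re}f|+O(\epsilon^{K+11})$. By the symmetry $E\to-\bar E$, the harmonic function $\operatorname{Re}[f(\epsilon)+f(-\bar\epsilon)]$ is $O(\epsilon^{K+11})$ in a sector, and hence in a full disc. Therefore

$$\operatorname{Re}f=[2h+O(\epsilon)]\operatorname{Re}\epsilon+O(\epsilon^{K+11}).$$

So for some $R_K$, Eq. (12) holds throughout

$$\mathcal W_K=\{|E|\ge R_K,\ |\operatorname{Re}E|\ge|E|^{-K}\}\subset\mathcal W .$$

By Fourier transformation, the coefficients $\psi_m$ of $b_s$ solve the real-space equation with frozen field and potential $ze^{-im\omega}+\lambda^2e^{im\omega}/(4z)$. Normalize $\|\psi_0\|=1$. By Eq. (12), $\psi_0=\chi_s+O(1/z)$ and $\psi_{\pm1}=O(1/z)$, while the rest has norm $O(z^{-2})$.

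The equation at site 0 gives $E=z+sh+O(1/z)$. Let $P$ project on $\chi_{-s}$, and put $D_\pm=z(1-e^{\mp i\omega})$, $T_+=T$ and $T_-=T^\dagger$. The equations at sites $\pm1$ give

$$\psi_{\pm1}=(D_\pm+2shP)^{-1}T_\pm\psi_0+O(z^{-3}). \tag{13}$$

Insert this at site 0, using

$$\sum_\pm D_\pm^{-1}=\frac1z,\qquad \sum_\pm D_\pm^{-2}=-\frac{2\cos\omega}{d^2z^2},\qquad \|PT_\pm\chi_s\|^2=q .$$

The term of order $1/z$ is a scalar, so $P\psi_0=O(z^{-2})$. The component along $\chi_s$ gives

$$E=z+sh+\frac{\tau^2+\lambda^2/4}{z}+\frac{4sh\,q(\vartheta)\cos\omega}{d^2z^2}+O(z^{-3}). \tag{14}$$

Since $\gamma=\ln|2z/\lambda|$ and $\cos\omega\ne0$, we obtain the following fact.

(∗) If $\gamma_j(E,\vartheta)=\gamma_{j'}(E,\vartheta')$ for all large real $E$ of one sign, then $j=j'$ and $\sin^2\vartheta=\sin^2\vartheta'$.

*Step 3: the profiles.* For $E\in\mathcal W$, each invariant line forms a line bundle over the $(k,\vartheta)$ torus. Its Chern number is locally constant in $E$ and vanishes at large real $E$ by Eq. (12). The bundle therefore has a nowhere vanishing section.

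Approximate this section by a trigonometric polynomial, and project it back along the splitting. This gives a nonvanishing section $b$ that is analytic in $(k,\vartheta,E)$ for $E$ in a small disc Ω.

Write $A(k)b(k)=\beta(k)b(k+\omega)$. The winding numbers of β in $k$ and ϑ do not depend on the choice of $b$. They vanish by the same continuation from large $E$. Solving the cohomological equation for $\ln\beta$ yields analytic matrices $B=(b_1,b_2)$ and $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)$ with

$$A(k)B(k)=B(k+\omega)\Lambda(E,\vartheta). \tag{15}$$

Any other choice of $b_j$ lies on the same invariant line. It differs by a factor $F$ for which $F(k+\omega)/F(k)$ is constant, so $F\propto e^{imk}$. This proves part (a).

The function $\Phi_j=i\ln\Lambda_j$ is holomorphic in $E\in\Omega$ and analytic and periodic in ϑ, with $\operatorname{Im}\Phi_j=\gamma_j$. Thus $\gamma_j$ is real analytic and harmonic in $E$. By Eq. (14) and (∗), it is nonconstant in $E$ for each ϑ, and $\partial_\vartheta\gamma_j\not\equiv0$ on each component of $\mathcal W$.

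*Step 4: normal form on the ring.* For an analytic symbol $b=\sum_mb_m(\vartheta)e^{-imk}$, define $(\mathrm{Op}\,b\;\psi)_n=\sum_mb_m(\vartheta_n)\psi_{n-m}$. Let $U$ multiply by $e^{-i\omega_Nn}$. The coefficients $b_m$ and their derivatives decay exponentially, and $\omega_N-\omega=O(N^{-2})$. So, in operator norm,

$$\mathrm{Op}\,b\;\mathrm{Op}\,b'=\mathrm{Op}(bb')+O(1/N),\qquad U\,\mathrm{Op}\,b\;U^{-1}=\mathrm{Op}\,b(\cdot+\omega)+O(1/N).$$

With $\zeta=e^{i\theta-\Gamma}$, we have $H=\mathrm{Op}\,\mathcal K+\frac\lambda2(\zeta U^{-1}+\zeta^{-1}U)$. Equation (11) then gives

$$H-E=\tfrac\lambda2\left(1-\zeta U^{-1}\mathrm{Op}\,A^{-1}\right)\left(\zeta^{-1}U-\mathrm{Op}\,A\right)+O(1/N).$$

The $r$th power of $U^{-1}\mathrm{Op}\,A^{-1}$ is $\mathrm{Op}[A(k-\omega)^{-1}\cdots A(k-r\omega)^{-1}]\,U^{-r}+O(1/N)$. By Step 1, its norm is below $1/2$ for a fixed large $r$ and all large $N$. Since $|\zeta|<1$, the first bracket has a uniformly bounded inverse.

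Applying Eq. (15) to the second bracket, we obtain on Ω

$$(H-E)\,\mathrm{Op}\,B=\mathcal L\,(\mathcal D+\mathcal R),\qquad \mathcal D=\operatorname{diag}\left(1-e^{i[x_n+i\Gamma-\Phi_j(E,\vartheta_n)]}\right)_{n,j}. \tag{16}$$

All factors are holomorphic in $E$, and $\|\mathcal R\|\le C/N$. The operators $\mathcal L$, $\mathrm{Op}\,B$ and their inverses are uniformly bounded. We call a zero of a diagonal entry of $\mathcal D$ a *root*.

*Step 5: counting eigenvalues.* The points $\mathbf p_n=(x_n,\vartheta_n)$ form a translate of the lattice

$$L_N=\{(m\omega_N+2\pi l,\ 2\pi m/N):m,l\in\mathbb Z\}.$$

Fibonacci identities give the basis $\frac{2\pi}N\big((-1)^{r-1}F_{J-r},\,F_r\big)$, with $r=\lfloor J/2\rfloor$ and $r=\lfloor J/2\rfloor+1$. By Binet's formula, $\sqrt NL_N$ converges to a lattice $L_*$ along each residue class of $J$ modulo 4. In particular, the points $\mathbf p_n$ equidistribute on the torus and are separated by $cN^{-1/2}$.

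The partial quotients of $F_{J-1}/F_J$ are bounded, so $|m|\operatorname{dist}(m\omega_N,2\pi\mathbb Z)\ge c$ for $0<|m|\le N/2$. Hence every nonzero $v\in L_*$ has $v_1v_2\ne0$.

We next choose Γ. A nonzero real analytic function on a connected domain can vanish on an open piece of a regular level set of $\gamma_j$ for only countably many levels. We exclude these levels for $\partial_\vartheta\gamma_j$, and for the countably many functions Ξ of Step 7 that are not identically zero.

On the surface $\gamma_j=\Gamma$, the points where $\partial_\vartheta\gamma_j=0$ or $\partial_E\Phi_j=0$ then form an analytic set of dimension at most one. Let $\mathcal N$ be the projection of these sets to the energy plane. It is closed in $\mathcal W$ and has zero area. It also has zero mass in Eq. (5), because these sets are null and the projection is a local diffeomorphism elsewhere.

Consider

$$u_N=\frac1{2N}\ln|\det(\mathcal D+\mathcal R)|,\qquad u_N^0=\frac1{2N}\ln|\det\mathcal D| .$$

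The logarithm of the modulus of a diagonal entry depends continuously on $(x,\vartheta)$ as an element of $L^1(\Omega)$. Equidistribution and Jensen's formula therefore give

$$u_N^0\to u=\frac1{4\pi}\sum_j\int_0^{2\pi}\max(\gamma_j-\Gamma,0)\,d\vartheta\quad\text{in }L^1(\Omega).$$

Outside any neighborhood of $\mathcal N$, the energies at which some entry is below $N^{-2/3}$ cover an area $O(N^{-1/3})$. At the other energies, $\|\mathcal D^{-1}\mathcal R\|$ and $|u_N-u_N^0|$ are $O(N^{-1/3})$. Hence $u_N\to u$ in measure.

The $u_N$ are subharmonic and uniformly bounded above, so the convergence holds in $L^1_{\rm loc}$ [16, Theorem 4.1.9]. Taking Laplacians proves Eq. (5) for test functions that depend only on $E$.

*Step 6: isolated roots.* On a small disc that avoids $\mathcal N$, the equations $\gamma_j(E,\vartheta)=\Gamma$ have finitely many analytic solutions $\vartheta^{(i)}(E)$, with labels $j_i$. Each defines a *sheet*

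$$Y_i(E)=\big(\operatorname{Re}\Phi_{j_i}(E,\vartheta^{(i)}),\ \vartheta^{(i)}\big),$$

which is a local diffeomorphism into the torus. The roots are the solutions of $Y_i(E)=\mathbf p_n$. They are asymptotically distributed as $dx\,d\vartheta/8\pi^2$ on each sheet. This is the measure in Eq. (5), since $|dx|=|\nabla_E\gamma_j||dE|$ at fixed ϑ.

The zeros in $(x,\vartheta)$ are nondegenerate, so

$$|\mathcal D_{nj}(E)|\ge c\min_{i:\,j_i=j}\operatorname{dist}(\mathbf p_n,Y_i(E)).$$

If no sheet has the label $j$, the entry is bounded away from zero.

Fix a large ρ. Call a root $E_0$ on sheet $i$ *isolated* if every other $Y_{i'}(E_0)$ is at distance at least $\rho/N$ from all the points $\mathbf p_n$. On the disc $|E-E_0|\le\sqrt\rho/N$, all other diagonal entries are then at least $c\rho/N$. On its boundary, the entry that vanishes at $E_0$ is at least $c\sqrt\rho/N$.

Thus $\mathcal D+r\mathcal R$ is invertible on the boundary for $0\le r\le1$. By the argument principle, the disc contains exactly one eigenvalue of $H$. The discs of different isolated roots are disjoint.

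The null vector of $\mathcal D+\mathcal R$ is within $O(1/\rho)$ of the basis vector $(n,j)$. By Eq. (16), the eigenvector of $H$ is within $O(1/\rho)+o(1)$ in norm of the profile of part (a), centered at site $n$. Its IPR and alignment approach $I_j$ and $\Pi_j$ with the same accuracy.

*Step 7: all but $o(N)$ roots are isolated.* Fix two sheets and let $\Theta=Y_{i'}\circ Y_i^{-1}$ on a small closed patch. We must show that the set $\mathcal S_N$ of points $\mathbf p_n$ that Θ maps within $\rho/N$ of some $\mathbf p_{n'}$ has size $o(N)$. We may restrict $J$ to one residue class.

Let $Z_R$ be the closed set on which $D\Theta\,v\in L_*$ for some $v\in L_*$ with $0<|v|\le R$. Suppose that two points of $\mathcal S_N$ are within $RN^{-1/2}$ of each other. Taylor's formula, multiplied by $\sqrt N$, shows that they approach $Z_R$ as $N\to\infty$.

Outside any neighborhood of $Z_R$, the set $\mathcal S_N$ is therefore eventually $RN^{-1/2}$-separated, and has $O(N/R^2)$ points. If every $Z_R$ has zero area, letting $R\to\infty$ gives $|\mathcal S_N|=o(N)$.

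Otherwise, analyticity gives $D\Theta\,v\equiv v'$ for some nonzero $v,v'\in L_*$. A displacement $v$ on a sheet changes the energy by $(v_1-v_2\partial_\vartheta\Phi_j)/\partial_E\Phi_j$. Let $\vartheta'=\eta(E,\vartheta)$ be the local solution of $\gamma_{j'}(E,\vartheta')=\gamma_j(E,\vartheta)$ that connects the two sheets. The function

$$\Xi=\frac{v_1-v_2\partial_\vartheta\Phi_j}{\partial_E\Phi_j}(E,\vartheta)-\Psi\big(E,\eta(E,\vartheta)\big),\qquad \Psi=\frac{v_1'-v_2'\partial_\vartheta\Phi_{j'}}{\partial_E\Phi_{j'}}, \tag{17}$$

then vanishes on an open piece of the level $\gamma_j=\Gamma$. Countably many charts, independent of Γ, suffice to define all such functions. By our choice of Γ, Ξ vanishes identically on its chart.

Differentiating with respect to $\bar E$ gives $\partial_\vartheta\Psi\;\partial_{\bar E}\eta\equiv0$. By analyticity, one of the two factors vanishes identically.

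Suppose first that $\partial_\vartheta\Psi\equiv0$. Then $v_2'\partial_\vartheta\Phi_{j'}=v_1'-\Psi(E)\,\partial_E\Phi_{j'}$ for all ϑ. The right side is even in ϑ, because $\partial_E\Phi_{j'}=2i\partial_E\gamma_{j'}$. As $v_2'\ne0$, the odd function $\partial_\vartheta\gamma_{j'}$ is also even, and so it vanishes. This contradicts Step 3.

Hence $\partial_{\bar E}\eta\equiv0$, and the real function η depends only on ϑ. The identity $\gamma_j(E,\vartheta)=\gamma_{j'}(E,\eta(\vartheta))$ extends by harmonicity to large real $E$. By (∗), $j=j'$ and $\eta=\pm\vartheta+l\pi$ for an integer $l$.

The difference $\delta=\Phi_j(E,\eta(\vartheta))-\Phi_j(E,\vartheta)$ is real and holomorphic in $E$, so it depends only on ϑ. Thus $\Theta(x,\vartheta)=(x+\delta(\vartheta),\eta(\vartheta))$.

Since $D\Theta\,v$ is constant and $v_2\neq0$, the derivative $\delta'$ is constant. Periodicity makes δ constant. Since η is an involution of the circle, $\delta\circ\eta=-\delta$, and so $\delta=0$. Three cases remain.

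- If $\eta=-\vartheta+l\pi$, then $v+v'=(2v_1,0)$ is a nonzero vector of $L_*$, which is impossible.
- If $\eta=\vartheta$, the two sheets coincide.
- If $\eta=\vartheta+\pi$, a point of $\mathcal S_N$ gives a vector $w\in L_N$ within $\rho/N$ of $(0,\pi)$. The lattice vector $2w-(0,2\pi)$ is shorter than $cN^{-1/2}$ for large $N$, so it vanishes. But $(0,\pi)\in L_N$ requires both $F_J$ and $F_{J-1}$ to be even, which is impossible. So $\mathcal S_N$ is empty.

This proves that all but $o(N)$ roots are isolated.

To finish, cover the support of $\varphi$ by finitely many discs Ω, and remove a neighborhood of $\mathcal N$ of small mass. On the remainder, Steps 6 and 7 assign an eigenpair to all but $o(N)$ roots. Step 5 shows that there are only $o(N)$ other eigenvalues there, and that the removed neighborhood contains a small fraction of the total. Letting $N\to\infty$, then $\rho\to\infty$, and finally shrinking the neighborhood proves Eq. (5). ∎

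*Proof of Theorem 2.* The quantization condition $\Phi=x+i\Gamma$ reads $z=ge^{-ix}$. The approximate equation $Ec_s(1/E)=ge^{-ix}$ has a solution $E^0=ge^{-ix}+O(1)$, with $\partial_xE^0=-ige^{-ix}+O(1)$. So $|\operatorname{Re}E^0|\ge2g^{-K}$ except on a set of $x$ of measure $O(g^{-K-1})$.

For the other $x$, Eq. (12) and Rouché's theorem give a unique exact solution in $\mathcal W_K$ within $g^{-K-1}$ of $E^0$. With Theorem 1, this proves the statement about the labels. Equation (6) follows from Eq. (14).

We have $|D_\pm|=dg$ and $\operatorname{Re}(D_++D_-)=d^2g\cos x$. By Eq. (13), the weight off the central site is

$$W=\sum_\pm\left[\frac{\tau^2-q}{|D_\pm|^2}+\frac{q}{|D_\pm+2sh|^2}\right]+O(g^{-4})=\frac{2\tau^2}{d^2g^2}-\frac{4sh\,q\cos x}{d^2g^3}+O(g^{-4}).$$

The IPR equals $\frac12(1+S_z^2)(1+W)^{-2}+O(g^{-4})$, which gives Eq. (7). The weight with flipped spin is $2q/(d^2g^2)+O(g^{-3})$, which gives Eq. (8).

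For $C\le|\xi|\le g-C$, Eq. (6) and continuity in $x$ show that every pair $(s,\vartheta)$ occurs at $\operatorname{Re}E=\xi$, with $\cos x=\xi/g+O(1/g)$. Since $\mathbf S$ is a unit vector,

$$1-S_z^2=\big(|\sin\vartheta|+O(g^{-2})\big)^2,\qquad S_z^2=\big(|\cos\vartheta|+O(g^{-2})\big)^2 .$$

The bracket in Eq. (7) differs from its value at $\vartheta=0$ by $O(g^{-3}\sin^2\vartheta)$, and from its value at $\pi/2$ by $O(g^{-3}\cos^2\vartheta)$. Up to $O(g^{-4})$, the maximum over ϑ is therefore attained at $0$ and the minimum at $\pi/2$. Inserting $q(0)$ and $q(\pi/2)$ and optimizing over $s$ gives Eq. (9). For large $C$ the difference between the two signs exceeds the error, which proves the spin assignment. ∎

*Proof of Proposition 3.* In the frame (10), $\hat H$ is irreducible and has nonnegative off-diagonal entries. For $E>E_*$, the matrix $A^{-1}$ therefore has strictly positive entries, and it contracts the positive cone uniformly. It follows that $\gamma_1>\gamma_2$, and that there is a positive solution $u_m$ whose two components are comparable and grow at rate $\gamma_2$. Negative $E$ follows by symmetry.

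Now take the stated parameters. We first bound $E_*$. Boca and Zaharescu [17, Theorem 2.1] proved that $u_{m+1}+u_{m-1}+\kappa\cos(k+2\pi\alpha m)u_m$ has norm at most $\sqrt{4+\kappa^2}$ for $\alpha\in[\frac14,\frac12]$. This applies with $\alpha=1-\omega/2\pi$.

The hopping in Eq. (4), together with three quarters of the first two terms of Eq. (3), is a direct sum of two multiples of such operators. Its norm is at most $\sqrt{31}/2$. The remainder has norm at most the maximum over $k$ of

$$\tfrac12|\cos k|+\sqrt{1+|\sin k|+\tfrac12\sin^2k}\ \le\ 1+\tfrac12|\cos k|+\left(\sqrt{5/2}-1\right)|\sin k| ,$$

where we bounded a convex function of $|\sin k|$ by its chord. Hence

$$E_*\le\tfrac{\sqrt{31}}2+1+\sqrt{\tfrac14+\left(\sqrt{5/2}-1\right)^2}<4.551 .$$

Next we bound $\gamma_2$ at $\vartheta=0$, where $h_\parallel=h_\perp=1/\sqrt2$. We use a geometric mean, in the spirit of Ref. [18]. Let $\phi=18^\circ$, $p=\cos^2(\phi/2)$ and $\bar u_m=u_{m\uparrow}^p\,u_{m\downarrow}^{1-p}$.

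Divide the two components of $\hat Hu=Eu$ by $u_{m\uparrow}$ and $u_{m\downarrow}$, and add them with weights $p$ and $1-p$. With $k_m=k+m\omega$, the inequality of arithmetic and geometric means gives

$$E-\cos27^\circ+2\cos k_m+2\sqrt2\cos\phi\,\sin k_m\ \ge\ \frac{\bar u_{m+1}+\bar u_{m-1}}{2\bar u_m}.$$

Average the logarithm over $m$. The left side gives $\ln X$, where $X$ is the larger root of

$$X+\frac{2+\cos36^\circ}{X}=E-\cos27^\circ .$$

By convexity of $\ln(e^y+e^{y'})$, the right side gives at least $\ln\cosh\gamma_2$. Thus $\gamma_2\ge1.6$ would imply $X>2.5774$, and so

$$E>2.5774+\frac{2.8090}{2.5774}+0.8910>4.558 .$$

It follows that $4.555\in\mathcal W$ and $\gamma_2(4.555,0)<1.6$. Since $\gamma_2\to\infty$ as $E\to\infty$, the level set $\gamma_2=\Gamma$ meets the ray $(E_*,\infty)$ for all $\Gamma\ge1.6$ and all ϑ near 0. A level set of a nonconstant harmonic function contains an arc near each of its points, so the mass in Eq. (5) is positive. ∎

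***Conclusion.-*** We have obtained the thermodynamic limit of the butterfly spectral map on the wing region. The energies lie on level sets of two dual Lyapunov exponents, and the eigenvectors are given by the invariant lines of the dual cocycle. At large Γ this yields the outline of the butterfly, the opposite spin alignment of its wings and the caterpillar limit.

The results have three limits. They do not describe states outside $\mathcal W$, such as those in the Hermitian spectrum or at the crossing of the two loops. At $\Gamma=1.6$ we have shown that the wing region has positive weight, but we have not evaluated that weight, and Eq. (9) is an asymptotic formula. Finally, we have not determined whether the countable set of excluded values of Γ is empty.
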